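# Distributed source coding with a vending machine: local repair beats every single-letter bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadi and Simeone gave a single-letter inner bound for distributed lossy source coding with a side-information vending machine. They proved it tight when one source is recovered losslessly and the actions depend only on the other source's message. We show that without this restriction on the actions the rate region is uncomputable: no algorithm approximates the least rate within any additive constant, even for independent sources. Hence no single-letter characterization exists, and XOR codes beat every single-letter inner bound by arbitrarily many bits. We also give a binary example in which their bound requires a rate tending to 1 while the optimal rate tends to $1/(k+1)$. Finally, for independent sources, we prove their bounds tight in the causal case and in the lossless case.

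## 1. Introduction

### 1.1 Model

We use the model of [1]. All alphabets are finite, entropies are in bits, and $h_2$ is the binary entropy function.

The pairs $(X_{1i},X_{2i})$ are i.i.d. Encoder $j$ maps $X_j^n$ to a message $M_j$ of rate $R_j$. The decoder chooses actions $A^n$ as a function of $(M_1,M_2)$ and observes the output $Y^n$ of a memoryless channel $p(y|a,x_1,x_2)$. It computes $\hat X_{ji}$ from $(M_1,M_2,Y^n)$ in the *non-causal* case and from $(M_1,M_2,Y^i)$ in the *causal* case.

A tuple $(R_1,R_2,D_1,D_2,\Gamma)$ is achievable if, for every $\epsilon>0$ and all large $n$, some code has average action cost $\mathbb E\Lambda(A_i)$ at most $\Gamma+\epsilon$ and average distortions $\mathbb E d_j(X_{1i},X_{2i},Y_i,\hat X_{ji})$ at most $D_j+\epsilon$.

### 1.2 Known results

Permuter and Weissman [2] solved the single-encoder problem. For two encoders, Ahmadi and Simeone [1, Prop. 1] proved achievability of

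$$
\begin{aligned}
R_1&\ge I(X_1;V_1|V_2,\Theta)+I(X_1;U_1|V_1,V_2,U_2,Y,\Theta),\\
R_2&\ge I(X_2;V_2|V_1,\Theta)+I(X_2;U_2|V_1,V_2,U_1,Y,\Theta),\\
R_1+R_2&\ge I(X_1,X_2;V_1,V_2|\Theta)+I(X_1,X_2;U_1,U_2|V_1,V_2,Y,\Theta).
\end{aligned}\tag{1}
$$

Here the law is $p(\theta)p(x_1,x_2)p(v_1,u_1|x_1,\theta)p(v_2,u_2|x_2,\theta)$, the action is a function of $(V_1,V_2,\Theta)$, the reconstructions are functions of $(U_1,U_2,Y,\Theta)$, and the cost and distortion constraints hold. Their causal bound [1, Prop. 2] is the case $V_j=U_j$.

Their converse for the non-causal model [1, Prop. 4] extends the theorem of Berger and Yeung [3]. It gives a single-letter region when $X_2$ is recovered losslessly and **the actions depend on $M_1$ only**. They ask for more general conditions under which their bounds are tight.

Later work treats several decoders [4], cascades [5], and lossless coding with actions controlled by one encoder [6]. I know of no later non-causal result that removes the restriction on the actions.

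Particular single-letter bounds are known to be suboptimal in distributed source coding [7, 8], and recently in broadcasting and multiple descriptions [9, 10]. Such results leave open that some other formula is exact. The undecidability results of [11, 12] concern exact feasibility with an unbounded number of nodes or variables, and [13] concerns channels with memory. To my knowledge, uncomputability has not been proved for a vanishing-error rate region of a fixed classical memoryless network.

### 1.3 New results

An *instance* is a non-causal problem with rational data in which $X_1$ and $X_2$ are independent, $d_2$ is Hamming distortion, and $D_2=0$. This is the setting of [1, Prop. 4], except that the actions may use both messages.

Let $R_{\min}$ be the infimum of $R_1$ over achievable rate pairs. One may always take $M_2=X_2^n$. Thus $R_{\min}$ is also the optimal rate of a point-to-point problem in which the decoder sees $X_2^n$ before acting.

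**Theorem 1.** There is an algorithm that, given a Turing machine $\mathsf M$ and an integer $\kappa\ge1$, outputs an instance and a rational number $R^*$ such that:

1. if $\mathsf M$ halts, then $R_{\min}\le R^*$, and rate $R^*$ is achieved by sending only bits and XORs of two bits;
2. if $\mathsf M$ does not halt, then $R_{\min}\ge R^*+\kappa$.

Call a function $F$ of instances *effective* if some algorithm, given an instance, lists rationals with supremum $F$. Every single-letter or finite-letter formula with computable cardinality bounds is effective. Indeed, it minimizes a computable continuous function over a compact set given by computable non-strict inequalities. Relaxing the constraints on finer and finer grids gives lower bounds that converge by compactness.

**Corollary 2.** No effective function approximates $R_{\min}$ within an additive constant. If $F\ge R_{\min}$ is any effective achievability bound, then for every $c$ there is an instance on which an XOR code achieves a rate below $F-c$.

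*Proof.* Suppose either claim fails with a constant $c\ge0$, and apply Theorem 1 with $\kappa>2c$. Then $F\le R^*+c$ if $\mathsf M$ halts, and $F>R^*+c$ otherwise. The non-halting machines would therefore be recursively enumerable, which is false. ∎

The alphabets in Theorem 1 grow with $\mathsf M$. The bound (1) already loses an unbounded factor on binary alphabets.

**Theorem 3.** Let $k\ge1$ be an integer and $0<\delta<1/(2k)$. Consider the binary instance with $X_1$ uniform, $X_2\sim\mathrm{Bernoulli}(\delta)$, and

$$Y=AX_1(1-X_2),\quad \Lambda(a)=a,\quad d_1=x_2\mathbf 1\{\hat x_1\ne x_1\},\quad \Gamma=k\delta,\quad D_1=k\delta^2 .$$

Every point of (1) has $R_1\ge1-k\delta-h_2(k\delta)$. However, $R_{\min}\le 1/(k+1)$, and $R_{\min}\to1/(k+1)$ as $\delta\to0$.

Both non-causality and lossy reconstruction are needed in Theorem 1.

**Theorem 4.** Let $X_1,X_2$ be independent, and let the actions use both messages. Up to closure of the set of rate–distortion–cost tuples:

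1. the causal bound of [1] is tight for all distortion measures;
2. the non-causal bound (1) is tight when both sources are recovered losslessly.

### 1.4 Method

The decoder will be asked for random pieces of $X_1^n$, and the machine will sell only pieces that were not requested. The encoder must therefore use a locally repairable code [14]. The main step, Lemma 7, shows that any near-optimal code, linear or not, buys along an almost perfect matching. This matching defines permutations of the time indices. A second part of the source then tests relations among those permutations, which is an undecidable problem by [15, 16].

## 2. Two polymatroid inequalities

A *polymatroid* on a finite set $V$ is a monotone submodular function $h$ with $h(\emptyset)=0$. Joint entropy is an example. Write $h(U|B)=h(U\cup B)-h(B)$. A set is *$p$-random* if it contains each point independently with probability $p$.

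**Lemma 5.** If $S$ is $\rho$-random and $U,B\subseteq V$ are fixed, then
$$\rho\sum_{v\in U}\mathbb E\,h(v|B\cup S)\le \mathbb E\,h(U\cap S|B)\le h(U|B).$$

*Proof.* The chain rule and submodularity give
$$h(U\cap S|B)\ge\sum_{v\in U\cap S}h(v|B\cup(S\setminus v)).$$
The event $v\in S$ is independent of $S\setminus v$, and $h(v|B\cup(S\setminus v))\ge h(v|B\cup S)$. Take expectations. The second inequality is monotonicity. ∎

A *$\delta$-repair pair* is a jointly distributed pair $(Q,T)$ in which $Q$ is $\delta$-random and $T\subseteq V\setminus Q$. We think of $Q$ as the requests and $T$ as the purchases. Put $x_v=\Pr(v\in T)/\delta$.

The next lemma adapts the random-ordering argument for locally repairable codes [17].

**Lemma 6.** For every $\delta$-repair pair and integer $r\ge1$,
$$h(V)\le\sum_v h(v)\Big(\frac{x_v}{1+x_v}+e^{-r\delta}\Big)+r\,\mathbb E\,h(Q|T).$$

*Proof.* Take independent copies $(Q^j,T^j)$ for $j\le r$. Apply the chain rule in the order $T^1,Q^1,\dots,T^r,Q^r,V$. The step $Q^j$ contributes at most $h(Q^j|T^j)$. Every other step contributes at most the sum of $h(v)$ over its new points.

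A point $v$ is new in some $T^j$ with probability at most
$$\sum_{j\ge1}(1-\delta-\delta x_v)^{j-1}\delta x_v=\frac{x_v}{1+x_v}.$$
It is new in the last step with probability at most $(1-\delta)^r\le e^{-r\delta}$. Take expectations. ∎

## 3. Proof of Theorem 3

**The code.** Split the positions into groups of $k+1$. Encoder 1 sends the parity of each group, and encoder 2 sends $X_2^n$. When $X_{2i}=1$, the decoder buys the other $k$ positions in the group of $i$. The average cost is at most $k\delta$. An error at $i$ requires a request at $i$ and another request in its group, which has probability at most $k\delta^2$.

**The converse.** Fix a code with slack $\epsilon$ and a value $m$ of $M_1$. Put
$$h(S)=H(X_{1,S}|M_1=m),\quad Q=\{i:X_{2i}=1\},\quad T=\{i\notin Q:A_i=1\}.$$
The pair $(Q,T)$ is a function of $X_2^n$, which is independent of $(X_1^n,M_1)$.

On average over $m$, we have $h(V)\ge n(1-R_1)$, and the mean of the $x_i$ is at most $k+\epsilon/\delta$. By Fano's inequality, the average of $\mathbb E h(Q|T)$ is at most $n\delta h_2(k\delta+\epsilon/\delta)$. Apply Lemma 6, use concavity of $x/(1+x)$, and let $\epsilon\to0$. This gives
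$$1-R_{\min}\le \frac k{k+1}+e^{-r\delta}+r\delta\,h_2(k\delta).$$
With $r=\lceil\delta^{-3/2}\rceil$, the last two terms vanish as $\delta\to0$.

**The bound (1).** Given $\Theta$, the triples $(X_1,V_1,U_1)$ and $(X_2,V_2,U_2)$ are independent. Given $X_2=1$, we have $Y=0$ and the error probability is at most $k\delta$. Hence $H(X_1|U_1,\Theta)\le h_2(k\delta)$. Also $H(Y|A)\le k\delta$.

In the first line of (1), the first term equals $1-H(X_1|V_1,\Theta)$. The second is at least
$$H(X_1|V_1,\Theta)-H(Y|A)-H(X_1|U_1,\Theta).$$
Adding the two terms proves the claim. ∎

## 4. Near-optimal repair follows a matching

For a partial matching $\sigma$ of $V$, let $\sigma v\ne v$ be the partner of a matched point $v$. Let $\sigma(Q)$ be the set of partners of the matched points of $Q$.

**Lemma 7.** Let $V$ have $N$ points with weights $\ell_v\in\{1,\dots,L\}$ and total weight $\ell(V)$. Let $h$ be a polymatroid with $h(v)\le\ell_v$, and let $(Q,T)$ be a $\delta$-repair pair. Suppose that $0<\delta\le\varepsilon\le1/12$ and
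$$\sum_v|x_v-1|\le\varepsilon N,\qquad h(V)\ge\tfrac12\ell(V)-\varepsilon N,\qquad \mathbb E\,h(Q|T)\le\varepsilon\delta N.$$
Then there is a partial matching $\sigma$ that pairs only points of equal weight, leaves $O(\varepsilon^{1/4}N)$ points unmatched, and satisfies
$$\mathbb E\,|T\setminus\sigma(Q)|=O(\varepsilon^{1/4}\delta N).$$
The implied constants are computable from $L$ alone.

The proof combines the area theorem with influences, as in [18]. Step 3 is a simple monotone analogue of the Friedgut–Kalai–Naor theorem [19].

*Proof.* Put $\rho=\varepsilon^{1/4}$.

**Step 1: the requests determine the purchases.** For a fixed set $B$, apply Lemma 6 to $h(\cdot|B)$ with $r=\lceil\varepsilon^{-1/2}/\delta\rceil$. Since $|x/(1+x)-1/2|\le|x-1|$,
$$h(V)-L|B|\le h(V|B)\le\tfrac12\sum_v h(v|B)+O(\rho^2N).$$
Averaging over a $\delta$-random $B$ gives $\sum_v\mathbb E h(v|B)\ge\ell(V)-O(\rho^2N)$. Lemma 5 then gives $\mathbb E h(Q)\ge\delta\ell(V)-O(\rho^2\delta N)$. Also $\mathbb E h(T)\le\delta\sum_v\ell_vx_v$. Therefore
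$$\mathbb E\,h(T|Q)=\mathbb E\,[h(T)+h(Q|T)-h(Q)]=O(\rho^2\delta N).$$

Define the polymatroid $\tilde h(U)=\mathbb E\,h(U|S)$, with $S$ a $\rho$-random set. Then $\tilde h(V)\ge\frac12\ell(V)-O(\rho N)$. Put
$$g_v(B)=\tilde h(v|B\setminus v)/\ell_v,\qquad \xi_v=\delta^{-1}\mathbb E[\mathbf 1\{v\in T\}\,g_v(Q)].$$
Each $g_v$ is nonincreasing with values in $[0,1]$. By Lemma 5, $\sum_{v\in T}\tilde h(v|Q)\le h(T|Q)/\rho$. Hence $\sum_v\xi_v=O(\rho N)$.

**Step 2: $g_v$ is almost Boolean.** For $p\in(0,1)$, let $r=r(p)$ be the largest integer with $(1-\delta)^r\ge1-p$. Then $r\delta\le t:=\ln\frac1{1-p}$.

Take independent copies $(Q^j,T^j)$ for $j\le r$. Form a $p$-random set $S_p$ as the union of $Q^1,\dots,Q^r$ and one more independent random set of the appropriate density. Let $F_v$ be the event $v\in T^1\cup\dots\cup T^r$. Monotonicity of $g_v$ and the identity $\Pr(F_v^c)=(1-\delta x_v)^r$ give
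$$\mathbb E[g_v(S_p)\mathbf 1_{F_v}]\le t\xi_v,\qquad |\Pr(F_v^c)-(1-p)|\le t|x_v-1|+\delta .$$

Put $\varphi_v(p)=\mathbb E g_v(S_p)$ and
$$\beta_v(p)=\mathbb E|g_v(S_p)-\mathbf 1_{F_v^c}|+|\Pr(F_v^c)-(1-p)|.$$
The first term equals $2\mathbb E[g_v\mathbf 1_{F_v}]+\Pr(F_v^c)-\varphi_v$. Thus
$$\beta_v\le 1-p-\varphi_v+2t\xi_v+2t|x_v-1|+2\delta.$$

We have $\frac d{dp}\mathbb E\tilde h(S_p)=\sum_v\ell_v\varphi_v(p)$, so $\int_0^1\sum_v\ell_v\varphi_v\,dp=\tilde h(V)$. Also $\int_0^1t\,dp=1$. It follows that
$$\int_0^1\sum_v\ell_v\beta_v\,dp\le\tfrac12\ell(V)-\tilde h(V)+O(\rho N)=O(\rho N).\tag{2}$$

Finally, $|\varphi_v-(1-p)|\le\beta_v$ and $\mathbb E[g_v(1-g_v)]\le\beta_v$. Hence
$$\operatorname{Var}g_v(S_p)=\varphi_v(1-\varphi_v)-\mathbb E[g_v(1-g_v)]\ge p(1-p)-2\beta_v.\tag{3}$$

**Step 3: one coordinate controls $g_v$.** For $u\ne v$ define
$$\partial_ug_v(B)=g_v(B\setminus u)-g_v(B\cup u)\in[0,1],\qquad a_{vu}=\mathbb E\,\partial_ug_v(S_p).$$
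Put $s_v=\sum_{u\neq v}a_{vu}$, so that $s_v=-\varphi_v'(p)$.

The $p$-biased Fourier coefficients of $g_v$ satisfy
$$\hat g_v(\{u\})^2=p(1-p)a_{vu}^2,\qquad \sum_{B\ni u}\hat g_v(B)^2=p(1-p)\,\mathbb E(\partial_ug_v)^2\le p(1-p)a_{vu}.$$
Sum over $u$. Since every set of size at least two is counted at least twice,
$$\operatorname{Var}g_v\le p(1-p)s_v,\qquad 2\operatorname{Var}g_v\le p(1-p)\Big(s_v+\sum_ua_{vu}^2\Big).\tag{4}$$

By (3) and (4), $p(1-p)(s_v-1)\ge-2\beta_v$. Integration by parts gives
$$\int_0^1p(1-p)(s_v-1)\,dp=\int_0^1(1-2p)(\varphi_v-1+p)\,dp\le\int_0^1\beta_v\,dp.$$
Together these give $\int_0^1p(1-p)|s_v-1|\,dp\le5\int_0^1\beta_v\,dp$. By (2), we can fix $p\in[1/3,2/3]$ for which the numbers $\gamma_v=\beta_v+|s_v-1|$ satisfy
$$\sum_v\gamma_v=O(\rho N).$$

Call $v$ *good* if $\gamma_v<1/(100L)$, and *bad* otherwise. There are $O(\rho N)$ bad points. For good $v$, let $u(v)$ maximize $a_{vu}$. By (3), (4) and $p(1-p)\ge2/9$,
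$$a_{v,u(v)}\,s_v\ge\sum_ua_{vu}^2\ge2-s_v-18\beta_v.$$
Since $a_{v,u(v)}\le1$, we obtain
$$a_{v,u(v)}\ge1-18\gamma_v,\qquad \sum_{u\ne u(v)}a_{vu}\le19\gamma_v.\tag{5}$$

**Step 4: the matching.** With $B=S_p\setminus\{u,v\}$,
$$\ell_va_{vu}=\mathbb E[\tilde h(v|B)+\tilde h(u|B)-\tilde h(\{u,v\}|B)].$$
So the matrix $(\ell_va_{vu})$ is symmetric. By (5), a good row $v$ has one entry in $(\ell_v-0.2,\ell_v]$, and all its other entries are below $0.2$. Consequently, if $v$ and $u(v)$ are both good, then $u(u(v))=v$ and $\ell_{u(v)}=\ell_v$. Let $\sigma$ match all such pairs.

A good point $v$ with bad $u(v)$ contributes more than $0.8$ to a bad row. The bad rows have total sum at most $L\sum_{u\text{ bad}}(1+\gamma_u)=O(\rho N)$. Hence only $O(\rho N)$ points are unmatched.

**Step 5: the purchases follow $\sigma$.** Let $v$ be matched to $u$, and put $b_v=\Pr(v\in T,\ u\notin Q)$. We have $\mathbf 1_{F_v}\le g_v\mathbf 1_{F_v}+(1-g_v)$. Moreover, $\Pr(u\notin S_p)\ge1/3$ and $\mathbb E[g_v\mid u\notin S_p]\ge a_{vu}$. Therefore
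$$\Pr(F_v\mid u\notin S_p)\le3\beta_v+18\gamma_v\le21\gamma_v<\tfrac12.$$
The left side equals $1-(1-b_v/(1-\delta))^r\ge1-e^{-rb_v}$. Thus $rb_v\le42\gamma_v$.

By the definition of $r$, $(r+1)\delta>p\ge1/3$. So $r\delta\ge1/4$ and $b_v\le168\gamma_v\delta$. Each unmatched point contributes at most $\delta(1+|x_v-1|)$ to $\mathbb E|T\setminus\sigma(Q)|$. Summing over all points completes the proof. ∎

## 5. An undecidable problem about permutations

Let a free group act on a finite set. For a word $w$, the atom $[w]$ is true at the point $x$ if $wx=x$. We use the following theorem of Bowen, Chapman, Lubotzky and Vidick [15] and Bowen, Chapman and Vidick [16].

**Theorem A.** There is an algorithm that, given a Turing machine $\mathsf M$, outputs a finite set of free generators, a Boolean formula $\Phi$ in finitely many atoms $[w]$, and a rational $\lambda>0$ with these properties.

1. If $\mathsf M$ halts, there is an action on a nonempty finite set in which $\Phi$ holds at every point.
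2. Otherwise, in every action on a nonempty finite set, $\Phi$ fails on at least a fraction $\lambda$ of the points.

This is the composition of the reduction from tailored games to subgroup tests in [15] with [15, Theorem 7.4], which is proved in [16]. In their language, $\Phi$ is the conjunction of the challenges of positive probability. The two cases say that the test has a perfect finitely described strategy, or has sofic value at most $1-\lambda$.

We now recast this in terms of graphs. A *pattern* is a directed multigraph $G$ on $\{1,\dots,L\}$ with arc set $\mathsf E$, a distinguished vertex $\iota$, and a set $\mathsf R\subseteq\mathsf E$ of *roots*. A *circuit* is a directed cycle with exactly one root. We require that $G-\mathsf R$ be acyclic and that each non-root arc lie on at most one circuit.

Let $\pi=(\pi_1,\dots,\pi_L)$ be permutations of $[n]$. The *lift* $G_\pi$ has node set $\mathsf E\times[n]$, with an edge
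$$(z,i)\to(z',\pi_bi)\qquad\text{whenever }\operatorname{head}(z)=b=\operatorname{tail}(z').$$
The nodes of $\mathsf R\times[n]$ are *root nodes*. A root node is *closed* if it lies on a directed cycle of $G_\pi$ containing no other root node. Equivalently, $(z,i)$ is closed if some circuit starting with $z$ has successive heads $b_1,\dots,b_k$ with $\pi_{b_k}\cdots\pi_{b_1}i=i$.

Let $\operatorname{def}(\pi)$ be the number of root nodes that are not closed plus the number of fixed points of $\pi_\iota$.

**Lemma 8.** From $\mathsf M$ one can compute a pattern and a rational $\lambda'>0$ such that:

1. if $\mathsf M$ halts, then for some $n\ge1$ there is $\pi$ with $\operatorname{def}(\pi)=0$ and $\pi_\iota$ an involution;
2. otherwise, $\operatorname{def}(\pi)\ge\lambda'n$ for all $n$ and $\pi$.

*Proof.* Put $\Phi$ in conjunctive normal form. Add a generator $\iota$ and, for each atom $[w]$, generators $c_{w,1},c_{w,2},c_{w,3}$. Replace each literal $\neg[w]$ by
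$$\bigvee_{j=1}^3\,[c_{w,j}^{-1}\,\iota\,c_{w,j}\,w].$$
Next, for each generator $f$, add a generator $\bar f$, write $\bar f$ in place of $f^{-1}$, and add the clause $[\bar ff]$. The resulting formula $\Psi$ has no negations and no inverses.

The pattern has a vertex for each generator, including $\iota$, and the following further parts.

- For each clause $C$, add vertices $s_C,t_C$, a root loop at each, and a root $t_C\to s_C$.
- For each word $f_k\cdots f_1$ in $C$, add a non-root path $s_C\to o_1\to\dots\to o_k\to t_C$ through new vertices.
- For each such $o_j$, add a vertex $o_j^*$, non-root arcs $o_j\to o_j^*$ and $f_j\to o_j^*$, and roots $o_j^*\to o_j$ and $o_j^*\to f_j$.

In $G-\mathsf R$, the generators are sources and the starred vertices are sinks. The circuits are therefore the loops, the word paths closed by $t_C\to s_C$, and the 2-cycles through starred vertices. So $G$ is a pattern.

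Suppose $\mathsf M$ halts. Take two copies of the action from Theorem A, so that the set has even size. Let $\iota$ be any fixed-point-free involution of it. For each $w$, the graph with edges $\{x,wx\}$, $wx\ne x$, has maximum degree at most two. Its edges are thus covered by three matchings. Extend each to a fixed-point-free involution. Each of these is conjugate to $\iota$, and we choose the $c_{w,j}$ accordingly. With $\bar f=f^{-1}$, the formula $\Psi$ holds everywhere. Now let $\pi_f$ be the action of $f$, and set
$$\pi_{s_C}=\pi_{t_C}=\mathrm{id},\qquad \pi_{o_j}=\pi_{f_j},\qquad \pi_{o_j^*}=\pi_{f_j}^{-1}.$$
Every root node is closed.

Conversely, let $\operatorname{def}(\pi)=b$. All implied constants below are computable from $\Psi$. The loops show that $\pi_{s_C}$ and $\pi_{t_C}$ agree with the identity outside $b$ points. The 2-cycles show that $\pi_{o_j}$ agrees with $\pi_{f_j}$ outside $b$ points. Hamming distance on permutations is bi-invariant, so the roots $t_C\to s_C$ show that the permutations $\pi_f$ satisfy $\Psi$ outside $O(b)$ points.

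In particular, $\pi_{\bar f}$ agrees with $\pi_f^{-1}$ outside $O(b)$ points. We can therefore restore the inverses at the cost of $O(b)$ more points. Finally, if $[c^{-1}\iota cw]$ and $[w]$ both hold at $x$, then $\iota$ fixes $cx$. For each $c$ this happens at no more than $b$ points. Hence $\Phi$ holds outside $O(b)$ points. If $\mathsf M$ does not halt, Theorem A gives $b\ge\lambda'n$ for a computable $\lambda'>0$. ∎

## 6. Proof of Theorem 1

### 6.1 The instance

Take the pattern of Lemma 8. Let $K$ be a large integer, chosen at the end of the proof, and put $\delta=K^{-4}$.

Each vertex $a\ne\iota$ has two *ports* $a^+$ and $a^-$. The vertex $\iota$ has one port, denoted by both $\iota^+$ and $\iota^-$. Let $\Pi$ be the set of ports, with weights $\ell(a^\pm)=a$. An arc from $a$ to $b$ is *sold at* $a^-$ and *wanted at* $b^+$.

- **Source 1.** $X_1$ consists of independent uniform strings $P_\alpha\in\{0,1\}^{\ell(\alpha)K^2}$ for $\alpha\in\Pi$ and $Z_z\in\{0,1\}^K$ for $z\in\mathsf E$.
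- **Source 2.** $X_2=(J_\alpha)_{\alpha\in\Pi}$ has independent entries. Each is $0$ with probability $1-\delta$ and is otherwise uniform on $[K]$.
- **Actions.** $A=(A_\alpha)\in\{0,\dots,K\}^\Pi$ has cost $\sum_\alpha\ell(\alpha)\mathbf 1\{A_\alpha\ne0\}$.
- **Side information.** If $A_\alpha=k\ne0$ and $J_\alpha=0$, then $Y_\alpha$ consists of $P_\alpha$ and the $k$th bit of each $Z_z$ sold at $\alpha$. Otherwise $Y_\alpha$ is blank.
- **Distortion.** If $J_\alpha=k\ne0$, let $W_\alpha$ consist of $P_\alpha$ and the $k$th bit of each $Z_z$ wanted at $\alpha$. Otherwise $W_\alpha$ is blank. The reconstruction is $(\hat W_\alpha)_{\alpha\in\Pi}$, and $d_1$ counts the ports with $\hat W_\alpha\ne W_\alpha$.

Set $\Gamma=\delta\ell(\Pi)$, $D_1=\delta^2|\Pi|$, and
$$R^*=\tfrac12K^2\ell(\Pi)+K(|\mathsf E|-|\mathsf R|),\qquad H_0=H(X_1)-R^*=\tfrac12K^2\ell(\Pi)+K|\mathsf R|.$$

At blocklength $n$, the *sites* are the elements of $V=\Pi\times[n]$. A site inherits the weight of its port, and $N=|V|$. The block $X_1^n=(P,Z)$ has one string $P_v$ for each site and one string $Z_{z,i}$ for each node of $\mathsf E\times[n]$. Write $J=X_2^n$.

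### 6.2 If $\mathsf M$ halts

Take $\pi$ from Lemma 8(1). Match $(a^+,i)$ with $(a^-,\pi_ai)$. Since $\pi_\iota$ is a fixed-point-free involution, this is a perfect matching $\sigma$ of $V$.

For each root node, choose a cycle of $G_\pi$ showing that it is closed. These cycles are disjoint: a non-root node on a chosen cycle determines the circuit, and following that circuit determines the root node.

Encoder 2 sends $J$. Encoder 1 sends:

- $P_v\oplus P_{\sigma v}$ for each matched pair;
- the XOR of each non-root string on a chosen cycle with the root string of that cycle;
- every $Z$-string that is on no chosen cycle.

This takes exactly $nR^*$ bits.

When $J_v=k\ne0$, the decoder sets $A_{\sigma v}=k$. All other actions are $0$. The expected cost is $n\Gamma$.

Suppose $J_v=k\ne0$ and $J_{\sigma v}=0$. The decoder obtains $P_{\sigma v}$ and hence $P_v$. A string wanted at $v$ was either sent directly or lies on a chosen cycle. In the second case, the next string on that cycle is sold at $\sigma v$, and the XOR of the two strings is known. So the decoder obtains $W_v$.

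An error at $v$ therefore has probability at most $\delta^2$. Repeating this block code shows that $R^*$ is achievable.

### 6.3 If $\mathsf M$ does not halt

In this subsection, implied constants are computable from $G$ and $\kappa$. They do not depend on $K$, $n$ or the code. We assume that $K$ exceeds a computable threshold.

Suppose $R_{\min}<R^*+\kappa$. Then there is a code with $R_1\le R^*+\kappa$, cost at most $\Gamma+\delta^2$, and first distortion at most $D_1+\delta^2$. We will construct $\pi$ with $\operatorname{def}(\pi)=O(K^{-1/8}n)$.

**Step 1: fix the first message.** The sequence $J$ is independent of $(P,Z,M_1)$. Given $M_1=m$, the actions are a function of $J$. Hence
$$Q=\{v:J_v\ne0\},\qquad T=\{v\notin Q:A_v\ne0\}$$
form a $\delta$-repair pair, with numbers $x_v$ that depend on $m$.

Let $H_m$ denote entropy under the law of $(P,Z)$ given $M_1=m$. For each fixed value of $J$, the blocks $W$ and $Y$ are functions of $(P,Z)$. Put $e_m=\mathbb E_JH_m(W|Y)$. Averaging over $m$, we have
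$$\mathbb E\,H_m(P,Z)\ge n(H_0-\kappa),\qquad \mathbb E\sum_v\ell_v(x_v-1)\le n\delta,\qquad \mathbb E\,e_m=O(n\delta^2K^2).$$
The first two bounds follow from the rate and cost constraints. The third is Fano's inequality applied to each site: the average error probability per site is at most $2\delta^2$, and $W_v$ takes $2^{O(K^2)}$ values.

Since $\delta=K^{-4}$, some $m$ satisfies
$$H_m(P,Z)\ge nH_0+\frac{K^2}4\sum_v\ell_v(x_v-1)+\frac{K^2}\delta e_m-O(n).\tag{6}$$
Fix this $m$ and write $H$ for $H_m$. From now on, expectations are over $J$, and entropies are computed with $J$ fixed.

**Step 2: find the matching.** The block $W$ contains $P_Q$. The block $Y$ consists of $P_T$ and at most $|\mathsf E||T|$ other bits. Therefore
$$\mathbb E\,H(P_Q|P_T)\le e_m+|\mathsf E|\,\delta\sum_vx_v.\tag{7}$$

Put $\Delta=\sum_v\ell_v(x_v-1)^2/(x_v+1)$. For $x\ge0$,
$$\frac x{1+x}=\frac12+\frac{x-1}4-\frac{(x-1)^2}{4(x+1)},\qquad x\le3+\frac{(x-1)^2}{x+1}.$$
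In particular, $\sum_vx_v\le3N+\Delta$. Apply Lemma 6 to $S\mapsto H(P_S)$ with $r=\lceil\sqrt K/\delta\rceil$. Using (7), we obtain
$$H(P)\le\frac{K^2}2\ell(V)+\frac{K^2}4\sum_v\ell_v(x_v-1)-\frac{K^2}4\Delta+O\Big(\sqrt K\,\big(n+\Delta+e_m/\delta\big)\Big).$$
Subtract this from (6). For large $K$,
$$H(Z|P)\ge nK|\mathsf R|+\frac{K^2}8\Delta+\frac{K^2}{2\delta}e_m-O(\sqrt K\,n).\tag{8}$$

Since $H(Z|P)\le nK|\mathsf E|$, it follows that $\Delta=O(n/K)$ and $e_m=O(\delta n/K)$. By Cauchy–Schwarz,
$$\sum_v|x_v-1|\le\Big(\Delta\sum_v(x_v+1)\Big)^{1/2}=O(n/\sqrt K).$$

Let $h(S)=H(P_S)/K^2$. From (6) and $H(Z)\le nK|\mathsf E|$ we get $h(V)\ge\frac12\ell(V)-O(n/\sqrt K)$. From (7) we get $\mathbb E h(Q|T)=O(\delta n/K^2)$. So Lemma 7 applies with $\varepsilon$ a constant multiple of $K^{-1/2}$.

Put $\eta=K^{-1/8}$. We obtain a weight-preserving partial matching $\sigma$ with $O(\eta n)$ unmatched sites and
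$$\mathbb E\,|T\setminus\sigma(Q)|=O(\eta\delta n).\tag{9}$$

**Step 3: make the recovery of $Z$ local.** Let $\mathrm{In}_v$ be the tuple of full $Z$-strings wanted at $v$, and let $\mathrm{Out}_v$ be the tuple sold at $v$. If $v$ is unmatched, let $\mathrm{Out}_{\sigma v}$ be empty.

Given $P$ and $\mathrm{Out}_{\sigma(Q)}$, at most $|\mathsf E||T\setminus\sigma(Q)|$ bits of $Y$ are unknown. By (9),
$$\mathbb E\,H(W|P,\mathrm{Out}_{\sigma(Q)})\le e_m+O(\eta\delta n)=O(\eta\delta n).$$
Shifting all nonzero entries of $J$ cyclically in $[K]$ preserves both $Q$ and the law of $J$. Over the $K$ shifts, the requested bits cover all of $\mathrm{In}_Q$. Subadditivity gives
$$\mathbb E\,H(\mathrm{In}_Q|P,\mathrm{Out}_{\sigma(Q)})=O(\eta\delta Kn).\tag{10}$$

For $S\subseteq V$, put $\mathcal C_S=(P,\mathrm{In}_S,\mathrm{Out}_{\sigma(S)})$. By the chain rule, the entropy in (10) is at least
$$\sum_{v\in Q}H(\mathrm{In}_v|\mathrm{Out}_{\sigma v},\mathcal C_{Q\setminus v}).$$
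The event $v\in Q$ has probability $\delta$ and is independent of $Q\setminus v$. Conditioning on $\mathcal C_Q$ in place of $\mathcal C_{Q\setminus v}$ can only reduce entropy. Hence
$$\mathbb E\sum_{v\in V}H(\mathrm{In}_v|\mathrm{Out}_{\sigma v},\mathcal C_Q)=O(\eta Kn).$$

Also $\mathbb E H(\mathcal C_Q|P)=O(\delta Kn)$. Fix a value of $Q$ at which the sum of these two quantities is at most its mean, and put $\mathcal C=\mathcal C_Q$. Together with (8), this gives
$$\sum_vH(\mathrm{In}_v|\mathrm{Out}_{\sigma v},\mathcal C)=O(\eta Kn),\qquad H(Z|\mathcal C)\ge nK|\mathsf R|-O(\eta Kn).\tag{11}$$

**Step 4: define the permutations.** Whenever $\sigma(a^+,i)=(a^-,j)$, set $\pi_ai=j$. Extend each of these partial injections to a permutation of $[n]$. The vertex $\iota$ has a single port and $\sigma$ preserves weights, so $\pi_\iota$ has $O(\eta n)$ fixed points.

If the rule does not define $\pi_ai$, then $(a^+,i)$ is either unmatched or matched to another $a^+$-site with $a\neq\iota$. In both cases $\mathrm{Out}_{\sigma(a^+,i)}$ is empty. Thus $\mathrm{Out}_{\sigma(a^+,i)}$ is always contained in $\mathrm{Out}_{(a^-,\pi_ai)}$.

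If $z$ has head $a$, the strings in $\mathrm{Out}_{(a^-,\pi_ai)}$ are exactly those at the out-neighbours of $(z,i)$ in $G_\pi$. Each site wants at most $|\mathsf E|$ strings. Writing $N^+(\nu)$ for the out-neighbours of a node $\nu$, we deduce from (11) that
$$\sum_{\nu\in\mathsf E\times[n]}H(Z_\nu|Z_{N^+(\nu)},\mathcal C)=O(\eta Kn).\tag{12}$$

**Step 5: most root nodes are closed.** We use the feedback-vertex-set bound for storage codes [20], in an approximate form.

Let $\mathcal B$ be the set of root nodes that are not closed. Form an auxiliary digraph on $\mathcal B$, with $\nu\to\nu'$ if $G_\pi$ has a walk of positive length from $\nu$ to $\nu'$ with no root node in its interior. This digraph has no loops. Its out-degrees are bounded by a computable constant $d$, because $G-\mathsf R$ is acyclic. Every nonempty subgraph therefore has a node of total degree at most $2d$. Greedy selection gives an independent set $\mathcal I$ with $|\mathcal I|\ge|\mathcal B|/(2d+1)$.

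The subgraph of $G_\pi$ induced by $\mathcal I$ and all non-root nodes is acyclic. Indeed, a cycle in it must contain a root node, and would then give a loop or an edge of the auxiliary digraph inside $\mathcal I$.

Reveal first the strings at the root nodes outside $\mathcal I$. Then reveal the remaining strings, each after all its out-neighbours. By (12),
$$H(Z|\mathcal C)\le K(n|\mathsf R|-|\mathcal I|)+O(\eta Kn).$$
Comparison with (11) gives $|\mathcal I|=O(\eta n)$, and hence $|\mathcal B|=O(\eta n)$.

We have shown that $\operatorname{def}(\pi)\le CK^{-1/8}n$, where $C$ is computable from $G$ and $\kappa$. The algorithm chooses $K$ above the earlier threshold and so large that $CK^{-1/8}<\lambda'$. This contradicts Lemma 8(2). Therefore $R_{\min}\ge R^*+\kappa$. ∎

## 7. Proof of Theorem 4

Achievability is [1, Props. 1 and 2], so we prove the converses. Fix a code with slack $\epsilon$. Let $\tau$ be an independent uniform index in $[n]$, and let unindexed symbols denote values at time $\tau$.

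**Causal case.** Write $Y_i=f(A_i,X_{1i},X_{2i},\zeta_i)$, with finite-valued i.i.d. noise $\zeta_i$ independent of the sources. Put
$$U_j=M_j,\qquad \Theta=(\tau,X_1^{\tau-1},X_2^{\tau-1},\zeta^{\tau-1}).$$
Then $\Theta$ is independent of $(X_1,X_2)$. Given $\Theta$, the pairs $(X_1,U_1)$ and $(X_2,U_2)$ are independent. The action and the past side information are functions of $(U_1,U_2,\Theta)$. So the reconstructions are functions of $(U_1,U_2,Y,\Theta)$, and the cost and distortions are those of the code. Finally,
$$nR_j\ge\sum_iI(X_{ji};M_j|X_j^{i-1})=nI(X_j;U_j|\Theta).$$
For independent sources, these two inequalities are equivalent to (1) with $V_j=U_j$.

**Lossless case.** For independent sources and $U_j=X_j$, the first and third inequalities of (1) become
$$R_1\ge H(X_1)-I(X_1;Y|X_2,V_1,V_2,\Theta),$$
$$R_1+R_2\ge H(X_1,X_2)-I(X_1,X_2;Y|V_1,V_2,\Theta).$$
The second is symmetric to the first.

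Take $V_j=M_j$ and $\Theta=\tau$. The required factorization holds because the sources are independent. We have
$$nR_1\ge I(X_1^n;M_1|X_2^n)=I(X_1^n;M_1,Y^n|X_2^n)-I(X_1^n;Y^n|M_1,X_2^n).$$
By Fano's inequality, the first term on the right is at least $n\big(H(X_1)-h_2(\epsilon)-\epsilon\log|\mathcal X_1|\big)$. The second is at most
$$\sum_i\big[H(Y_i|M_1,M_2,X_{2i})-H(Y_i|A_i,X_{1i},X_{2i})\big]=nI(X_1;Y|X_2,V_1,V_2,\Theta).$$
The bound on $R_2$ is symmetric. The sum bound follows in the same way from $n(R_1+R_2)\ge I(X_1^n,X_2^n;M_1,M_2)$. Let $\epsilon\to0$. ∎
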